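\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\LARGE Trapped modes, zero transmission and\\[6pt] energy decay in almost every waveguide}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\noindent\textbf{Abstract.}
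We study the Neumann Helmholtz problem, at all wavenumbers, in an arbitrary piecewise smooth planar waveguide with finitely many channels. One wall carries a random bump, as small and as short as one wishes. We first count parameters. Almost surely, in a given family of geometries with $p$ parameters, a trapped mode can coexist with $N$ propagating modes only if $p\ge N$, and zero transmission between $N_1$ and $N_2$ modes can occur at a prescribed wavenumber only if $p\ge N_1N_2$. These numbers of parameters are also enough to preserve the two effects under perturbation. In particular, almost every waveguide has no trapped mode at any wavenumber. We then make this quantitative. With no assumption on the trapping of rays, almost every waveguide satisfies the resolvent bound $e^{Ck}$, and its local energy decays logarithmically. Thus Burq's theorem for exterior domains, which is false for waveguides in general, is true for almost all of them.

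\medskip
\noindent\textbf{Key words.} Waveguides, trapped modes, zero transmission, resolvent estimates, local energy decay.

\section{Introduction}

We consider acoustic waves in a planar junction of straight channels with rigid walls. At a wavenumber $k>0$, a finite number $N=N(k)\ge1$ of modes propagate in the channels. Two exceptional behaviours can occur. A \emph{trapped mode}, or bound state in the continuum, is a non zero square integrable solution of the homogeneous problem. \emph{Zero transmission} means that every wave sent into one channel comes back entirely through that channel.

Chesnel and Pagneux \cite{ChPa} produced both without any symmetry, when a single mode propagates in each channel. Under some non-degeneracy assumptions, they obtain zero transmission by tuning one length, and a trapped mode by tuning a length together with $k$. They remark that a general geometry has no trapped mode. They suspect that with $N\ge3$ channels one length no longer yields zero transmission, and ask whether $N-1$ is the right number. They leave the multimode regime open. The first goal of this article is to determine, at every wavenumber, how many parameters the two effects cost. The second is to bound how close a typical waveguide can come to them as $k\to+\infty$.

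Trapped modes do exist, for instance in symmetric guides \cite{ELV}. A perturbation satisfying a Fermi golden rule turns one of them into a resonance \cite{APV}, while a well chosen perturbation preserves it \cite{Naz}. Agmon, Herbst and Maad Sasane \cite{AHM} proved an abstract local result: if a spanning condition holds, the small bounded perturbations which preserve a simple eigenvalue embedded in a continuum of multiplicity $N$ form a manifold of codimension $N$. Formulas for the number of tuning parameters have been proposed in photonics \cite{AYLL,BBMD}. Generic absence of embedded eigenvalues is known for metrics with cusps \cite{CdV} and for many-body potentials \cite{AHS}. Our count is global. It allows multiple eigenvalues and thresholds, it moves only a short piece of wall, and it assumes no non-degeneracy condition.

Outside a smooth compact obstacle, Burq \cite{Burq} proved that the cut-off resolvent is $O(e^{Ck})$, however strongly rays are trapped, and that the local energy decays logarithmically. With cylindrical ends there is no such theorem. A single trapped mode prevents decay, and on manifolds with cylindrical ends the embedded eigenvalues can accumulate at infinity \cite{ChZw,Par}. The high frequency bounds of Christiansen and Datchev require mild trapping \cite{ChDa1} or a star-shaped geometry \cite{ChDa2}. We show that Burq's conclusions hold in \emph{every} piecewise smooth planar waveguide after almost every choice of a small bump. Unlike in \cite{LSW}, which concerns Euclidean scattering, no set of frequencies is removed.

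The proofs have two ingredients. The first bounds the probability that an operator has an approximate kernel. It is a Wegner estimate \cite{Weg} with a higher exponent, and it relies on polynomial approximation and B\'ezout's theorem, an idea from the quantitative Sard theory of Yomdin \cite{Yom} and Donaldson \cite{Don}. The second shows that the bump has enough independent effects. This is delicate for rigid walls, because the density $\nabla u\cdot\nabla v-k^2uv$ in Hadamard's formula can vanish on an arc although $u$ and $v$ do not. At fixed $k$, we overcome this by continuing the density to the infinite straight wall. For large $k$, we use a Wronskian identity, which shows that at most one direction is lost.

The article is organized as follows. Section \ref{SecCount} counts parameters. Section \ref{SecHigh} treats high wavenumbers and energy decay. Section \ref{SecConcl} discusses what remains open, and two auxiliary lemmas are proved in the Annex. The main results are Theorem \ref{ThmCount} (number of parameters) and Theorems \ref{ThmHigh}, \ref{ThmDecay} (resolvent bound and decay).

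\section{Counting parameters}\label{SecCount}

\subsection{Setting}

Let $\Om\subset\R^2$ be a connected Lipschitz open set made of a bounded part and $J\ge1$ disjoint channels. In its own Cartesian coordinates, channel $\nu$ is $\{x>0,\ 0<y<\ell_\nu\}$, and its two long sides belong to $\partial\Om$. We normalize $\ell_1=1$. The boundary is smooth except at finitely many corners, near which $\Om$ is the image of a sector by a smooth diffeomorphism. The design parameters are $\tau\in[0,1]^p$. They act through diffeomorphisms $\Phi_\tau$ of $\R^2$ which depend smoothly on $\tau$ and equal the identity on the channels. Lengths of branches and positions of obstacles are examples. The case $p=0$ is that of a single waveguide.

Fix an interval $I=(x_0-b,x_0+b)$ with $0<b<x_0$. Let $\chi(x)=\exp(-(b^2-(x-x_0)^2)^{-2})$ on $I$ and $\chi=0$ elsewhere. This function is analytic on $I$ and of Gevrey class $3/2$ on $\R$. Set
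\[
h_j(x)=\delta\,\chi(x)\Big(\frac{x-x_0}{2b}\Big)^j,\qquad h=\sum_{j\ge0}\xi_jh_j,
\]
where the $\xi_j$ are independent and uniform in $[-1,1]$. The waveguide $\Om_{\xi,\tau}$ is obtained from $\Phi_\tau(\Om)$ by replacing the wall $y=0$ of channel 1 with $y=h(x)$. Here $\delta\in(0,1/32]$ is any fixed number so small that, for $|\xi_j|\le2$, the new wall meets no other part of the boundary. We study
\begin{equation}\label{Pb}
\Delta u+k^2u=0\ \text{ in }\Om_{\xi,\tau},\qquad \partial_nu=0\ \text{ on }\partial\Om_{\xi,\tau}.
\end{equation}

A mode is a pair $\alpha=(\nu,n)$ with $n\ge0$. Its profile $\phi_\alpha$ is $\cos(n\pi y/\ell_\nu)$, normalized in $L^2(0,\ell_\nu)$, and we put $\kappa_\alpha=(k^2-n^2\pi^2/\ell_\nu^2)^{1/2}\in[0,\infty)\cup i(0,\infty)$. The wavenumber is a threshold if some $\kappa_\alpha$ vanishes. Let $\cP=\{\alpha:\kappa_\alpha>0\}$ be the set of propagating modes, $\cP_1$ the set of those in channel 1, and $\cP_2=\cP\setminus\cP_1$. Their cardinalities are $N$, $N_1$, $N_2$. We shall need the closed countable set
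\[
\cK=\{\text{thresholds}\}\cup\big\{\pi nn'/\sqrt{n^2+n'^2}\ :\ n,n'\ge1\big\}\subset(0,\infty).
\]

Cut the channels at $x=H:=x_0+b+2$ and call $D$ the resulting bounded domain. For $u,v\in H^1(D)$, set $u_\alpha=\int u(H,y)\phi_\alpha(y)\,dy$ and define the symmetric \emph{bilinear} form
\begin{equation}\label{Form}
a(u,v)=\int_D(\nabla u\cdot\nabla v-k^2uv)-i\sum_\alpha\kappa_\alpha u_\alpha v_\alpha,
\qquad\text{so that}\qquad \Im a(u,\overline u)=-\sum_{\alpha\in\cP}\kappa_\alpha|u_\alpha|^2 .
\end{equation}
If $a(u,\varphi)=\sum c_\alpha\varphi_\alpha$ for all $\varphi$, the sum being finite, then $u$ extends to a solution of \eqref{Pb} by
\begin{equation}\label{Ext}
u=\sum_\alpha\Big(u_\alpha e^{i\kappa_\alpha(x-H)}+c_\alpha\frac{\sin\kappa_\alpha(x-H)}{\kappa_\alpha}\Big)\phi_\alpha(y),\qquad x>H .
\end{equation}
The \emph{bounded solutions} of \eqref{Pb} are those for which $c_\alpha=0$ outside $\cP$.

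We transport everything to the fixed space $X=H^1(D_0)$, where $D_0$ is the truncation of $\Om$. For this we use $\Phi_\tau$ and, in channel 1, the map $(x,y)\mapsto(x,y+h(x)\zeta_0(y))$. Here $\zeta_0$ is smooth, equals $1$ near $0$, vanishes for $y\ge1/2$, and $|\zeta_0'|\le4$. The transported norms are uniformly equivalent. Define $A=A(\xi,\tau,k):X\to X$ by $(Au,v)_X=a(u,\overline v)$. Write $\partial_j=\partial/\partial\xi_j$ and $\langle k\rangle=1+k$.

The transported coefficients are rational in $h,h'$, with denominator $1+h\zeta_0'$. So $A$ is holomorphic in any finite set of the $\xi_j$ for $|\xi_j|<2$. It is smooth in $\tau$, and in $k$ away from thresholds. Together with its derivatives, it is continuous in $\xi$ for the product topology. For $|k-k'|\le1$,
\begin{equation}\label{Bounds}
\begin{gathered}
\|A\|\le C\langle k\rangle^2,\qquad \|\partial_jA\|\le C\langle k\rangle^2(1+j)2^{-j},\\
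\|A(\xi,\tau,k)-A(\xi,\tau',k')\|\le C\langle k\rangle^2\big(|\tau-\tau'|+|k-k'|^{1/2}\big).
\end{gathered}
\end{equation}
The last estimate uses $|\kappa_\alpha(k)-\kappa_\alpha(k')|\le|k^2-k'^2|^{1/2}$. Taking $u$ orthogonal to the first Neumann eigenfunctions of $D_0$ and using Weyl's law, we find, for real $\xi$,
\begin{equation}\label{Coer}
\Re(Au,u)\ge c\|u\|^2\quad\text{on a subspace of codimension at most }C\langle k\rangle^2 .
\end{equation}
Hence $A$ is Fredholm of index zero. We call $\cC(k)=\|A^{-1}\|\in(0,+\infty]$ the \emph{stability constant}. Up to a fixed factor, it bounds the outgoing resolvent $R(k):L^2(D)\to H^1(D)$.

Trapped modes belong to $\ker A$. By \eqref{Form}, every $u\in\ker A$ has $u_\alpha=0$ for $\alpha\in\cP$, so it is a trapped mode if $u\neq0$ and $k$ is not a threshold. It also follows that, for $\alpha\in\cP$, the problem $a(v^\alpha,\varphi)=\varphi_\alpha$ for all $\varphi$ has a solution $v^\alpha$. By \eqref{Ext}, its only incoming wave is in mode $\alpha$. The scattering coefficients, normalized in flux, are
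\[
s_{\alpha\beta}=s_{\beta\alpha}=-2i\sqrt{\kappa_\alpha\kappa_\beta}\;(v^\alpha)_\beta,\qquad \alpha\ne\beta\text{ in }\cP .
\]
When $J\ge2$, \emph{zero transmission} means that $s_{\alpha\beta}=0$ for all $\alpha\in\cP_1$, $\beta\in\cP_2$.

\subsection{Probability of an approximate kernel}

For a finite set of modes $\cJ$, let $X_\cJ=\{u\in X:u_\alpha=0\text{ for }\alpha\in\cJ\}$. We fix real functions $\psi_\alpha\in X$ with $(\psi_\alpha)_\beta=\delta_{\alpha\beta}$. Given finite sets $\cJ_1,\cJ_2$, let
\[
B:X_{\cJ_1}\to X_{\cJ_2}
\]
be the restriction of $A$ followed by the orthogonal projection. Put $B^\top v=\overline{B^*\overline v}$ and $\sigma(B)=\inf_{\|u\|=1}\|Bu\|$. Thus $\|Bu\|$ is the norm of $a(u,\cdot)$ on $X_{\cJ_2}$, and $\|B^\top v\|$ is the norm of $a(\cdot,v)$ on $X_{\cJ_1}$.

The index of $B$ is $|\cJ_2|-|\cJ_1|$, and $B^*B$, $BB^*$ are unitarily equivalent off their kernels. So if $|\cJ_1|-|\cJ_2|=m\ge0$, then
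\begin{equation}\label{Index}
\sigma(B)<\eps\quad\Longrightarrow\quad\|B^\top v\|<\eps\ \text{ on the unit sphere of a space $V$ of dimension }m+1 .
\end{equation}
If $\cJ_2=\emptyset$ and $\kappa_\alpha\ge\kappa_0>0$ on $\cJ_1$, we also have, with $C$ depending on $\cJ_1$ and $\kappa_0$,
\begin{equation}\label{SigmaC}
\sigma(B)\le C\langle k\rangle^2\,\cC(k)^{-1/2}.
\end{equation}
Indeed, if $\|u\|=1$ and $\|Au\|=\eps$ is small, \eqref{Form} gives $|u_\alpha|\le C\sqrt\eps$ on $\cJ_1$, and we apply $B$ to $u-\sum_{\cJ_1}u_\alpha\psi_\alpha$. If $\cC(k)$ is not large, \eqref{SigmaC} follows from \eqref{Bounds}.

The next lemma is proved in the Annex.

\begin{lemma}\label{LemAbs}
For each $m\ge1$ there is $C_m$ with the following property. Let $M\ge2$. Let $T(\xi)$ be operators on a Hilbert space, holomorphic and bounded by $M$ on $\{|\xi_j|<2\}\subset\Cplx^m$, and self-adjoint for real $\xi$. Assume that, for each $\xi\in[-1,1]^m$, we have $\|T(\xi)z\|\ge\|z\|/M$ on a subspace of codimension at most $M$. For $0<\eps<1/2$, consider the set of $\xi\in[-1,1]^m$ for which there are unit vectors $u_l,v_l$, $1\le l\le m$, with
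\[
\|Tu_l\|<\eps,\qquad\|Tv_l\|<\eps,\qquad\big|\det\big((\partial_jT\,u_l,v_l)\big)_{j,l}\big|>1/M .
\]
This set has measure at most $M^{C_m}(\eps|\log\eps|)^m$.
\end{lemma}

\begin{proposition}\label{PropSmall}
Fix $m,\cJ_1,\cJ_2$. There is $C$ such that the following holds for all $\tau$, $k$, $M\ge2+k$, $\eps\in(0,1/2)$ and $j_1<\dots<j_m$. The probability that there exist unit vectors $u_l\in X_{\cJ_1}$, $v_l\in X_{\cJ_2}$ with
\begin{equation}\label{Event}
\|Bu_l\|<\eps,\qquad\|B^\top v_l\|<\eps,\qquad\big|\det\big(\partial_{j_{l'}}a(u_l,v_l)\big)_{1\le l,l'\le m}\big|>1/M
\end{equation}
is at most $M^C(\eps|\log\eps|)^m$.
\end{proposition}

\begin{proof}
The event is open, hence measurable. Freeze the other coefficients. Apply Lemma \ref{LemAbs} to the operator $T(\xi)(u,v)=(B(\overline\xi)^*v,B(\xi)u)$ and to the vectors $(u_l,0)$, $(0,\overline{v_l})$. By \eqref{Bounds} and \eqref{Coer}, its hypotheses hold with a fixed power of $M$ in place of $M$. Fubini's theorem concludes.
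\end{proof}

\subsection{Independence of the shape derivatives}

Put $d(u,v)=(\partial_ja(u,v))_{j\ge0}\in\ell^2$. We say that $u\in X$ is \emph{exact} if it satisfies \eqref{Pb} in the part $0<x<H-1$ of channel 1. Its \emph{trace} is the function $x\mapsto u(x,h(x))$. Let $u,v$ be exact, with traces $f,g$, and let $Y$ be the velocity field of the deformation associated with $\xi_j$. Then
\[
\partial_ja(u,v)=\int_D(\nabla u\cdot\nabla v-k^2uv)\operatorname{div}Y-\nabla u\cdot(DY+DY^\top)\nabla v .
\]
Integration by parts gives Hadamard's formula
\begin{equation}\label{Had}
\partial_ja(u,v)=-\int_Ih_j\,q(u,v)\,dx,\qquad q(u,v)=\frac{f'g'}{1+h'^2}-k^2fg .
\end{equation}
If $v_1,v_2$ are exact, with traces $g_1,g_2$, then
\begin{equation}\label{Wr}
g_1'\,q(u,v_2)-g_2'\,q(u,v_1)=k^2f\,(g_1g_2'-g_1'g_2).
\end{equation}

We shall use local Gevrey regularity for elliptic problems \cite[Chap.~8, \S\S1--2]{LM}. If the coefficients and the boundary are of Gevrey class $s\ge1$ near a point, then so are the solutions of the homogeneous Neumann problem, up to the boundary. The constants in the estimates depend only on the ellipticity and the Gevrey bounds of the problem. In particular, traces are analytic on $I$ and of class $3/2$ near $\overline I$.

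Call a bounded solution \emph{closed} if its expansion in channel 1 contains no propagating mode for $x>x_0+b$.

\begin{lemma}\label{LemInd}
Let $\xi,\tau$ and $k>0$ be arbitrary. All functions below are bounded solutions.
\begin{enumerate}
\item[(i)] If $u\ne0$, the kernel of $v\mapsto d(u,v)$ has dimension at most one.
\item[(ii)] Let the $u_l$ be closed and linearly independent, and let the $v_{l'}$ have linearly independent propagating parts in channel 1. Then the vectors $d(u_l,v_{l'})$ are linearly independent.
\item[(iii)] If $k\notin\cK$ and $u\ne0$ is closed, then $v\mapsto d(u,v)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Had} and the density of polynomials, a relation $\sum c_{ll'}d(u_l,v_{l'})=0$ implies that $q:=\sum c_{ll'}q(u_l,v_{l'})$ vanishes on $I$.

(i) By uniqueness in the Cauchy problem, a solution is determined by its trace on $I$. If $d(u,v_1)=d(u,v_2)=0$, then \eqref{Wr} shows that the analytic functions $g_1,g_2$ have zero Wronskian. So $v_1,v_2$ are dependent.

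For the other items, we first show that $q$ also vanishes for $x>x_+:=x_0+b$. There each trace is a series
\[
f(x)=\sum_\lambda f_\lambda e^{\lambda(x-x_+)} ,
\]
where $\lambda=\pm i\kappa_\alpha$ for the propagating modes of channel 1 and $\lambda=-|\kappa_\alpha|$ for its other modes. The solutions are smooth up to the section $x=x_+$, so $f_\lambda$ decays faster than any power of $|\lambda|$. Hence $\Psi(z)=q(x_++1/z)$ is bounded and holomorphic for $\Re z\ge1$.

On the real line, $q$ is of class $3/2$ near $x_+$ and vanishes to the left of it. Taylor's formula gives $|q(x)|\le C^{n+1}(n!)^{1/2}|x-x_+|^n$ for all $n$. Therefore $|\Psi(z)|\le Ce^{-cz^2}$ for real $z\ge1$. For $\Lambda>0$, apply the Phragm\'en--Lindel\"of principle to $e^{\Lambda(z-1)}\Psi(z)$, first in the two quadrants and then in the half-plane. This function is thus bounded by $\sup|\Psi|$. Letting $\Lambda\to\infty$ gives $\Psi=0$, and $q=0$ on $(x_+,\infty)$ by analyticity.

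Now $q$ is an absolutely convergent series of exponentials, with finitely many exponents in any half-plane $\Re\lambda>-\Lambda$. So all its coefficients vanish.

(ii) Let $f_l,g_{l'}$ be the traces. The $f_l$ contain only real exponents. For real $\lambda$ and $\lambda'=\pm i\kappa_\alpha$ with $\alpha\in\cP_1$, the coefficient of $q$ with exponent $\lambda+\lambda'$ is therefore
\[
(\lambda\lambda'-k^2)\sum_{l,l'}c_{ll'}f_{l,\lambda}\,g_{l',\lambda'} .
\]
The first factor has real part $-k^2$. The sequences $(f_{l,\lambda})_\lambda$ are independent, and so are the vectors $(g_{l',\lambda'})_{\lambda'}$. Hence all the $c_{ll'}$ vanish.

(iii) By (ii), it remains to treat a closed $v\neq0$. Let $\lambda,\lambda'$ be the largest exponents present in the traces of $u,v$. The leading coefficient of $q(u,v)$ is $(\lambda\lambda'-k^2)f_\lambda g_{\lambda'}$. It vanishes only if $(n^2\pi^2-k^2)(n'^2\pi^2-k^2)=k^4$ for some $n,n'\ge1$, which forces $k\in\cK$.
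\end{proof}

\subsection{The number of parameters}

Dimension means Hausdorff dimension. A negative upper bound on the dimension means that the set is empty.

\begin{theorem}\label{ThmCount}
For every family $(\Phi_\tau)_{\tau\in[0,1]^p}$, the following holds for almost every $\xi$ and all $n\ge1$.
\begin{enumerate}
\item[(i)] The set of $(\tau,k)$ with $N(k)=n$ and $\ker A\ne\{0\}$ has dimension at most $p-n$. In particular, trapped modes occur only where $N(k)\le p$.
\item[(ii)] The set of $(\tau,k)$ with $N_1(k)N_2(k)=n$ and zero transmission has dimension at most $p+1-n$.
\end{enumerate}
If $k$ is prescribed, then almost surely the set of $\tau$ giving zero transmission has dimension at most $p-N_1N_2$. If moreover $k\notin\cK$, the set of $\tau$ giving a trapped mode has dimension at most $p-N-1$.
\end{theorem}

\begin{proof}
Let $K\subset(0,\infty)$ be a compact interval without thresholds, and put $p'=p+1$; or let $K$ be a point, and put $p'=p$. Fix $\cJ_1,\cJ_2$. Call $(\tau,k)\in[0,1]^p\times K$ \emph{$m$-critical} if there are $u_l\in\ker B$ and $v_l\in\ker B^\top$, $1\le l\le m$, such that the $d(u_l,v_l)$ are independent. We claim that the $m$-critical set almost surely has dimension at most $p'-m$.

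This set is a countable union of sets $Z$ on which, for unit vectors, a fixed minor as in \eqref{Event} exceeds a fixed number $2/M$. Divide $[0,1]^p\times K$ into $O(\eps^{-p'})$ cells of diameter at most $\eps$, and fix a point in each. If a cell meets $Z$, then \eqref{Event} holds at its chosen point, with $C\eps$ in place of $\eps$, provided that $\eps$ is small. By Proposition \ref{PropSmall}, the number $n_\eps$ of chosen points where this happens satisfies
\[
\mathbb{E}\,n_\eps\le C\eps^{m-p'}|\log\eps|^m .
\]
If $m>p'$, this tends to zero, so $Z$ is almost surely empty. Otherwise, for $s>p'-m$, Fatou's lemma gives $\liminf\eps^sn_\eps=0$ almost surely along $\eps=2^{-n}$. This proves the claim.

For (i), take $\cJ_1=\cP$ and $\cJ_2=\emptyset$. Then $\ker B=\ker A$ consists of closed solutions. The space $\ker B^\top$ consists of all bounded solutions and has dimension $N+\dim\ker A$. By Lemma \ref{LemInd}, a point where $\ker A\ne\{0\}$ is always $N$-critical, and is $(N+1)$-critical if $k\notin\cK$. Cover $(0,\infty)\setminus\cK$ by countably many compact intervals, and treat the points of $\cK$ one by one. In both cases $p'-m=p-N$.

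For (ii), take $\cJ_1=\cP_1$ and $\cJ_2=\cP_2$. At a point of zero transmission, the $v^\beta$, $\beta\in\cP_2$, are closed, independent, and lie in $\ker B$. The $v^\alpha$, $\alpha\in\cP_1$, lie in $\ker B^\top$ and have independent incoming parts in channel 1. By Lemma \ref{LemInd}(ii), the point is $N_1N_2$-critical. We conclude by a countable covering as before.

The last two assertions are the case $K=\{k\}$.
\end{proof}

\begin{remark}
With $N$ monomode channels, $N_1N_2=N-1$. So, almost surely, fewer than $N-1$ branches do not produce zero transmission at a prescribed wavenumber. For $p=N=1$, the last assertion shows that one must in general also move the wavenumber to create a trapped mode, as is done in \cite{ChPa}.
\end{remark}

The converse is local, and holds for every $\xi$.

\begin{proposition}\label{PropSuff}
Fix $(\xi^\star,\tau^\star,k^\star)$.
\begin{enumerate}
\item[(i)] Assume that $k^\star\notin\cK$ and $\dim\ker A=1$. There are $N$ coefficients $\xi_j$ such that, after any small change of $\tau$ and of the other coefficients, a small adjustment of these $N$ coefficients and of $k$ restores a trapped mode.
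\item[(ii)] Assume that there is zero transmission and that $\ker A=\{0\}$. Then $N_1N_2$ coefficients restore zero transmission in the same way, at the same wavenumber.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\cJ_1,\cJ_2$ as in the previous proof. In both cases the terms $\alpha\in\cP$ of \eqref{Form} vanish on $X_{\cJ_1}\times X_{\cJ_2}$, so $B$ is a real operator. At the given point, take real bases $(u_l)$ of $U=\ker B$ and $(v_{l'})$ of $V=\ker B^\top$. At nearby points there is a unique $\tilde u_l\in u_l+U^\perp$ with $B\tilde u_l\in V$. The real matrix $F=(a(\tilde u_l,v_{l'}))$ vanishes if and only if $\dim\ker B=\dim U$. At the given point, its derivatives are those of $a(u_l,v_{l'})$. By Lemma \ref{LemInd}, the $\partial_jF$ span the whole space of such matrices.

In case (ii), $\ker B$ is always contained in the span of the $v^\beta$, $\beta\in\cP_2$, near the given point. So $F$ has $N_1N_2$ entries, and $F=0$ is equivalent to zero transmission. The implicit function theorem applies.

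In case (i), $F\in\R^{N+1}$. Moreover $\partial_kF\neq0$, because the real trapped mode $u$ satisfies
\begin{equation}\label{Dk}
\partial_ka(u,u)=-2k\int_Du^2-\sum_{\alpha\notin\cP}\frac{k}{|\kappa_\alpha|}u_\alpha^2<0 .
\end{equation}
We complete $\partial_kF$ to a basis with $N$ of the vectors $\partial_jF$, and use the implicit function theorem again.
\end{proof}

\subsection{Nearly trapped modes}

The number $N$ also governs the probability of a sharp resonance. The exponent $N/2$ below is that of the $\chi^2_N$ law of Porter and Thomas \cite{PT} for resonance widths. Here it is obtained without any assumption of chaos.

\begin{theorem}\label{ThmTail}
Let $p=0$ and let $K\subset(0,\infty)\setminus\cK$ be a compact interval. For $0<\eps<1/2$,
\[
\Prob\big(\sup\nolimits_K\cC>1/\eps\big)\le C\,\eps^{N/2}|\log\eps|^{N+1}.
\]
If $\dim\ker A=1$ for some $\xi^\star$ with all $|\xi_j^\star|<1$ and some $k^\star$ interior to $K$, then this probability is at least $c\,\eps^{N/2}$, with $c>0$.
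\end{theorem}

\begin{proof}
Take $\cJ_1=\cP$ and $\cJ_2=\emptyset$. We claim that there is $M$ with the following property, for all $\xi$ and $k\in K$. If $u$ is a unit vector, $v_0,\dots,v_N$ are orthonormal, and $\|Bu\|,\|B^\top v_l\|<1/M$, then the matrix $(\partial_ja(u,v_l))_{j\le M,\,l\le N}$ has a minor of order $N+1$ of modulus greater than $1/M$.

Otherwise, take counterexamples with $M\to\infty$. By compactness, a subsequence of the $(\xi,k)$ converges. The limit operator $B$ is Fredholm, so a further subsequence of the vectors converges to elements of $\ker B$ and $\ker B^\top$. In the limit all the minors vanish, which contradicts Lemma \ref{LemInd}(iii).

Now \eqref{Index} and Proposition \ref{PropSmall} give $\Prob(\sigma(B)<\eps)\le C(\eps|\log\eps|)^{N+1}$ for each $k\in K$. As $\sigma(B)$ is Lipschitz on $K$, an $\eps$-net gives $\Prob(\min_K\sigma(B)<\eps)\le C\eps^N|\log\eps|^{N+1}$. The upper bound follows from \eqref{SigmaC}.

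For the lower bound, let $u$ be a real unit vector spanning $\ker A$ at $(\xi^\star,k^\star)$. It also spans $\ker A^*$. At nearby points there is a unique $e\in u+u^\perp$ with $Ae=\mu u$ for some $\mu\in\Cplx$. Thus $\cC\ge1/|\mu|$, and $\mu=0$ exactly when $\ker A\ne\{0\}$. Since $\mu=(Ae,e)$, we have $\Im\mu\le0$. By \eqref{Dk}, $\partial_k\Re\mu<0$ near the given point.

Select $N$ coefficients as in Proposition \ref{PropSuff}(i). For all values of the others in a neighbourhood of positive probability, $\mu$ has a zero near the given point. There $\Im\mu$ is maximal, so its gradient vanishes. Move the $N$ coefficients by at most $c\sqrt\eps$. A change of $k$ of size $O(c\sqrt\eps)$ restores $\Re\mu=0$, and then $|\mu|=O(c^2\eps)$. For small $c$ this is less than $\eps$, and Fubini's theorem concludes.
\end{proof}

\section{High wavenumbers}\label{SecHigh}

We now replace the compactness argument by estimates explicit in $k$. Until the end of \S\ref{SubRes} we take $k\ge1$. The constants $C$ and $\theta\in(0,1)$ do not depend on $\xi,\tau,k$, and powers of $k$ are absorbed in $e^{Ck}$.

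\subsection{Approximate solutions near the bump}

Fix a finite set of modes $\cJ$. The \emph{defect} $\rho(w)$ of $w\in X$ is the norm of $a(w,\cdot)$ on $X_\cJ$. With $F_w(\varphi)=a(w,\varphi-\sum_{\cJ}\varphi_\alpha\psi_\alpha)$, we have
\begin{equation}\label{Split}
a(w,\varphi)=F_w(\varphi)+\sum_{\alpha\in\cJ}a(w,\psi_\alpha)\varphi_\alpha,\qquad\|F_w\|\le C\rho(w).
\end{equation}
The following estimate is obtained by the method of Lebeau and Robbiano \cite{LR}. The proof, which has to deal with the channels and the corners, is in the Annex.

\begin{lemma}\label{LemObs}
Let $O$ be a fixed disc in the part $\{0<x<H,\ 1/2<y<1\}$ of channel 1. Then $\|w\|\le e^{Ck}(\rho(w)+\|w\|_{L^2(O)})$ for all $w\in X$.
\end{lemma}

Let $\Disc_r\subset\Cplx$ be the disc of centre $x_0$ and radius $r$.

\begin{lemma}\label{LemTrace}
For every small $r>0$, there are $C$ and a linear map $w\mapsto w^\flat$ on $X$ with the following properties. The function $w^\flat$ is exact and $\|w-w^\flat\|\le e^{Ck}\rho(w)$. Its trace $f$ is holomorphic on $\Disc_{30r}$, where $|f|\le e^{Ck}\|w\|$. If $\rho(w)\le e^{-Ck}\|w\|$, then $\sup_{\Disc_r}|f|\ge e^{-Ck}\|w\|$.
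\end{lemma}

\begin{proof}
Take two discs as in Lemma \ref{LemObs}, with $O_0$ in $\{x>H-1\}$ and $\overline{O_1}$ in $\{x\in I,\ y<1\}$. Let $A_0$ be the operator of the damped form $a_0(u,v)=a(u,v)-i\int_{O_0}uv$. By \eqref{Form}, $\|u\|_{L^2(O_0)}^2\le\|A_0u\|\|u\|$. Also $\rho(u)\le\|A_0u\|+\|u\|_{L^2(O_0)}$. Lemma \ref{LemObs} then gives $\|u\|\le e^{Ck}\|A_0u\|$. Being Fredholm of index zero, $A_0$ is invertible. Define $w^\flat$ by $a_0(w-w^\flat,\cdot)=F_w$. By \eqref{Split}, $w^\flat$ is exact and $\|w-w^\flat\|\le e^{Ck}\rho(w)$.

Near the bump, the function $w^\flat(x,y)e^{ks}$ is harmonic in $(x,y,s)$ and satisfies the Neumann condition. This problem does not involve $k$, and the wall is analytic near $x_0$, uniformly in $\xi$. Analytic regularity therefore gives the extension of $f$ to a fixed disc, together with the upper bound.

To the same harmonic function we apply the H\"older stability of the Cauchy problem \cite[Thm.~1.7]{ARRV}: an interior $L^2$ norm is bounded by the power $\theta$ of the norm of the Cauchy data times the power $1-\theta$ of a global bound. We obtain
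\[
\|w^\flat\|_{L^2(O_1)}\le e^{Ck}\big(\sup\nolimits_{\Disc_r}|f|\big)^\theta\|w\|^{1-\theta}.
\]
Lemma \ref{LemObs} gives $\|w\|\le e^{Ck}(\rho(w)+\|w^\flat\|_{L^2(O_1)})$. The lower bound follows.
\end{proof}

\subsection{Quantitative independence}

Here is the quantitative form of Lemma \ref{LemInd}(i).

\begin{proposition}\label{PropQuant}
There is $C_0$ with the following property. If $u,v_1,v_2$ are unit vectors with defects at most $e^{-C_0k}$, and $v_1\perp v_2$, then
\[
\max_{l=1,2}\|d(u,v_l)\|_{\ell^2}\ge e^{-C_0k}.
\]
\end{proposition}

\begin{proof}
Choose $r$ so small that Lemma \ref{LemTrace} applies, that $30r<b$, and that $|1+h'^2|\ge1/2$ on $\Disc_{30r}$. We take $C_0$ larger than the constant of that lemma plus one. The constants $C$ below do not depend on $C_0$. Let $f,g_1,g_2$ be the traces of $u^\flat,v_1^\flat,v_2^\flat$. Put $q_l=q(u^\flat,v_l^\flat)$ and $\eta=\max_l\|d(u^\flat,v_l^\flat)\|$. By elliptic regularity and Lemma \ref{LemTrace}, $|q_l|\le e^{Ck}$ on $I\cup\Disc_{20r}$.

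\emph{Step 1: the $q_l$ are small.} Consider the Cauchy transform
\[
G(z)=\int_I\frac{\chi(x)q_l(x)}{x-z}\,dx .
\]
By \eqref{Had}, $|\int_I\chi q_l\,(x-x_0)^j\,dx|\le\eta(2b)^j/\delta$. Expanding at infinity gives $|G(z)|\le C\eta$ for $|z-x_0|\ge4b$. Replace the diameter of $\Disc_{10r}$ in the integral by the lower or the upper half-circle. This continues $G$ from $\{\pm\Im z>0\}$ to a holomorphic function $G_\pm$ on $\{\pm\Im z>0\}\cup\Disc_{10r}$, bounded by $e^{Ck}$ on each compact subset. Hadamard's three circles theorem, applied along a fixed chain of discs, gives $|G_\pm|\le e^{Ck}\eta^\theta$ on $\Disc_{2r}$. There $G_+-G_-=2\pi i\chi q_l$, and $|\chi|$ is bounded below. Hence
\begin{equation}\label{qsmall}
|q_l|\le e^{Ck}\eta^\theta\quad\text{on }\Disc_{2r}.
\end{equation}

\emph{Step 2: a good circle.} We use the minimum modulus theorem \cite[Chap.~I, Thm.~11]{Lev}. It says that if $\varphi$ is holomorphic for $|z|\le2eR$ and $\varphi(0)=1$, then $\log|\varphi|\ge-C\log\sup|\varphi|$ for $|z|\le R$, outside discs whose radii add up to at most $R/40$. Here $C$ is an absolute constant. By Lemma \ref{LemTrace}, each of $|f|$, $|g_1|$ is at least $e^{-Ck}$ at some point of $\Disc_r$. Apply the theorem around these points, with $R=4r$. The exceptional discs exclude a set of radii of length at most $2r/5$. So there is $r'\in(r,2r)$ such that $|f|,|g_1|\ge e^{-Ck}$ on $\partial\Disc_{r'}$.

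\emph{Step 3: the Wronskian.} By \eqref{Wr} and \eqref{qsmall}, $|(g_2/g_1)'|\le e^{Ck}\eta^\theta$ on this circle. So there is $\lambda\in\Cplx$ with $|g_2-\lambda g_1|\le e^{Ck}\eta^\theta$ on the circle, and hence on $\Disc_r$ by the maximum principle. The vector $w=v_2-\lambda v_1$ satisfies $\|w\|\ge1$ and $\rho(w)\le\sqrt2\,e^{-C_0k}\|w\|$. The trace of $w^\flat$ is $g_2-\lambda g_1$. The lower bound of Lemma \ref{LemTrace} now gives $\eta\ge e^{-Ck}$.

Finally, \eqref{Bounds} and Lemma \ref{LemTrace} give $\|d(u,v_l)-d(u^\flat,v_l^\flat)\|\le e^{(C-C_0)k}$. It suffices to take $C_0$ large.
\end{proof}

\begin{proposition}\label{PropHigh}
Fix $\cJ_1,\cJ_2$ with $|\cJ_1|-|\cJ_2|=m\ge1$. There is $C$ such that, for all $\tau$, $k\ge1$ and $0<\eps<1/2$,
\[
\Prob(\sigma(B)<\eps)\le e^{Ck}(\eps|\log\eps|)^m .
\]
\end{proposition}

\begin{proof}
Take $\cJ=\cJ_1\cup\cJ_2$. We may assume that $\eps\le\eta:=e^{-C_0k}$. If $\sigma(B)<\eps$, choose a unit vector $u$ with $\|Bu\|<\eps$, and a space $V$ as in \eqref{Index}. The vector $u$ and the unit vectors of $V$ have defect less than $\eps$. By Proposition \ref{PropQuant}, the map $d(u,\cdot):V\to\ell^2$ cannot have two singular values smaller than $\eta$. So it is bounded below by $\eta$ on the span of some orthonormal vectors $v_1,\dots,v_m\in V$.

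By \eqref{Bounds}, the lower bound $\eta/2$ remains if we keep only the coordinates $j<n$, where $n\le Ck$. By the Cauchy--Binet formula, $(\partial_ja(u,v_l))_{j<n,\,l\le m}$ then has a minor of order $m$ of modulus at least $(\eta/2)^mn^{-m/2}$. We apply Proposition \ref{PropSmall}, with $M=e^{Ck}$ and all $u_l=u$, to each of the at most $n^m$ choices of indices.
\end{proof}

\subsection{The resolvent bound}\label{SubRes}

\begin{theorem}\label{ThmHigh}
For every family $(\Phi_\tau)_{\tau\in[0,1]^p}$ there is $C$ with the following property. For almost every $\xi$, there is $k_0$ such that
\[
\cC(k)\le e^{Ck}\qquad\text{for all }k\ge k_0\text{ and all }\tau\in[0,1]^p .
\]
If $J\ge2$ and $\beta=(2,0)$ is the plane mode of channel 2, then also $\sum_{\alpha\in\cP_1}|s_{\alpha\beta}|^2\ge e^{-Ck}$ for these $k$ and $\tau$.
\end{theorem}

\begin{proof}
Let $m=p+3$ and $|\cJ_1|-|\cJ_2|=m$. By \eqref{Bounds}, the set $[0,1]^p\times[n,n+1]$ has a net of at most $(Cn^2/\eps)^{p+2}$ points such that, for every $\xi$, each operator $B$ is within $\eps$ of its value at a point of the net. Proposition \ref{PropHigh} gives, for $\eps<1/4$,
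\[
\Prob\Big(\min_{[0,1]^p\times[n,n+1]}\sigma(B)<\eps\Big)\le e^{Cn}\,\eps\,|\log\eps|^m .
\]
For $\eps=e^{-C'n}$ with $C'$ large, this is summable in $n$. By the Borel--Cantelli lemma, almost surely $\sigma(B)\ge e^{-C'k}$ for all $\tau$ and all large $k$.

First let $\cJ_1$ consist of the first $m$ modes of channel 1, and let $\cJ_2=\emptyset$. For large $k$ we have $\kappa_\alpha\ge1$ on $\cJ_1$, and \eqref{SigmaC} gives the bound on $\cC(k)$.

Next let $\cJ_1$ consist of the first $m+1$ modes of channel 1, and let $\cJ_2=\{\beta\}$. Put $S=\sum_{\cJ_1}|(v^\beta)_\alpha|$ and $u=v^\beta-\sum_{\cJ_1}(v^\beta)_\alpha\psi_\alpha$. Since $a(v^\beta,\cdot)$ vanishes on $X_{\cJ_2}$, we have $\|Bu\|\le Ck^2S$. Since $a(v^\beta,\psi_\beta)=1$, we have $\|u\|\ge ck^{-2}-CS$. The bound on $\sigma(B)$ therefore gives $S\ge e^{-Ck}$, which is the second assertion.
\end{proof}

\begin{remark}
The exponential cannot be improved in general. Suppose that $\Om$ coincides with an ellipse near the minor axis of that ellipse. The bouncing ball modes are exponentially localized near this axis \cite{NG}, and the bump does not affect them. Cutting them off gives $\cC(k_n)\ge e^{ck_n}$ along a sequence $k_n\to\infty$, for every $\xi$.
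\end{remark}

\subsection{Decay of the local energy}

Let $p=0$, and let $\cL\ge0$ be the Neumann Laplacian of the perturbed waveguide.

\begin{theorem}\label{ThmDecay}
For every waveguide $\Om$ and almost every $\xi$, the following holds.
\begin{enumerate}
\item[(i)] The spectrum of $\cL$ is purely absolutely continuous, and $\cC(k)\le C_\xi\,k^{-1}e^{Ck}$ for all $k>0$.
\item[(ii)] Let $s>0$, and let $w$ solve $\partial_t^2w+\cL w=0$ with initial data $(w_0,w_1)$ supported in $\overline D$. Then, for $t\ge0$,
\[
\|\nabla w(t)\|_{L^2(D)}+\|\partial_tw(t)\|_{L^2(D)}\le\frac{C_{\xi,s}}{\log^s(2+t)}\Big(\|(1+\cL)^{\frac{s+1}2}w_0\|_{L^2}+\|(1+\cL)^{\frac s2}w_1\|_{L^2}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem \ref{ThmCount}, almost surely $A$ is invertible for every $k>0$, thresholds included. By continuity, $\cC$ is bounded on compact intervals. Large $k$ are covered by Theorem \ref{ThmHigh}. For small $k$, let $\alpha=(1,0)$, so that $\kappa_\alpha=k$. Poincar\'e's inequality and the real and imaginary parts of \eqref{Form} give
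\[
\|u\|^2\le C(\|\nabla u\|_{L^2}^2+|u_\alpha|^2)\le Ck^{-1}\|Au\|\|u\|+Ck^2\|u\|^2 .
\]
Hence $\cC(k)\le C/k$, and the bound is proved.

When $k$ has a small positive imaginary part, the form \eqref{Form} describes $(\cL-k^2)^{-1}$ on $D$, and $A$ is continuous up to the real axis. So this resolvent converges to $R(k)$, locally uniformly on $(0,\infty)$. Also, $0$ is not an eigenvalue. By Stone's formula, every $g\in L^2(D)$ has an absolutely continuous spectral measure, and
\begin{equation}\label{Stone}
\big(\psi(\sqrt\cL)g\big)\big|_D=\frac1{i\pi}\int_0^\infty\psi(k)\big(R(k)g-\overline{R(k)\overline g}\big)\,k\,dk
\end{equation}
for bounded $\psi$ with bounded support. The injectivity of $A$ does not depend on where the channels are cut. So the conclusion holds for all compactly supported $g$, and the spectrum is purely absolutely continuous.

(ii) Normalize the data so that the bracket on the right equals $1$. By conservation of energy, we may assume that $t$ is large. For $0<2k_-<1<k_+$, take a smooth partition $1=\psi_0+\psi_1+\psi_2$ of $[0,\infty)$ by nonnegative functions supported in $[0,2k_-]$, $[k_-,2k_+]$ and $[k_+,\infty)$, with $|\psi_1'|\le C/k_-$.

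The energy of each $\psi_l(\sqrt\cL)w$ is conserved. For $l=2$, its square root is at most $Ck_+^{-s}$. For $l=0$, it is at most $C_\xi k_-^{1/2}$, by \eqref{Stone} and the boundedness of $kR(k)$ near $0$.

For $l=1$, formula \eqref{Stone} expresses the gradient and the time derivative on $D$ as sums of integrals $\int e^{\pm itk}G(k)\,dk$, where $G$ takes values in $L^2(D)$ and is supported in $[k_-,2k_+]$. By (i), \eqref{Bounds} and the resolvent identity, $G$ is $\frac12$-H\"older with norm at most $C_\xi k_-^{-3}e^{Ck_+}$. Comparing $G$ with its translate by $\pi/t$, we bound these integrals by $C_\xi k_-^{-3}e^{C_1k_+}t^{-1/2}$.

Choose $k_-=t^{-1/24}$ and $k_+=(\log t)/(8C_1)$. The three contributions are then $O(t^{-1/48})$, $O(t^{-1/4})$ and $O(\log^{-s}t)$.
\end{proof}

\section{Conclusion}\label{SecConcl}

A trapped mode costs $N$ geometric parameters when the wavenumber is free, and zero transmission costs $N_1N_2$ when it is prescribed. The one-parameter constructions of \cite{ChPa} are thus specific to the monomode regime. In a typical family with finitely many parameters, both effects disappear above a finite wavenumber. The resolvent and the transmission then obey exponential bounds.

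Several questions remain. Proposition \ref{PropSuff} is local: it does not say that a given set of branches reaches zero transmission. We do not know whether the logarithm in Theorem \ref{ThmTail} can be removed. Finally, we have treated only planar guides with rigid walls. Lemma \ref{LemAbs} depends neither on the dimension nor on the boundary condition. However, for rigid walls in dimension three, the relation $q(u,v)=0$ is a transport equation for $v$, and a substitute for \eqref{Wr} is needed.

\section{Annex}

\subsection{Proof of Lemma \ref{LemAbs}}

Constants depend only on $m$. We may assume that $\eps\le M^{-C}$ with $C$ as large as we wish, since otherwise the bound is trivial. Cover $[-1,1]^m$ by at most $M^C$ cubes $Q$ of half-side $r=1/(32mM^2)$, with centres in $[-1,1]^m$. It suffices to treat one cube, with centre $\xi^0$. On the polydisc of radius $4r$ about $\xi^0$, Cauchy's estimates give $\|\partial_jT\|\le2M$ and $\|T(\xi)-T(\xi^0)\|\le1/(4M)$.

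\emph{Reduction to a matrix.} Let $P$ be the spectral projection of $T(\xi^0)$ on $(-1/M,1/M)$, and let $P'=1-P$. The rank of $P$ is at most $M$. On the polydisc, $P'TP'$ is invertible on the range of $P'$, with inverse bounded by $2M$, and $\|P'TP\|\le1/(4M)$. On the range of $P$, define
\[
E=P-(P'TP')^{-1}P'TP,\qquad F=PTE .
\]
These maps are holomorphic, $\|E\|\le2$, $\|F\|\le2M$, and $TE=F$. For real $\xi$, the matrix $F=E^*TE$ is Hermitian. Since $\partial_jE$ takes values in the range of $P'$, we have $\partial_jF=E^*(\partial_jT)E$. For any $z$, we also have $FPz=E^*Tz$ and $\|z-EPz\|\le2M\|Tz\|$.

Let $\tilde F$ be the Taylor polynomial of $F$ at $\xi^0$, of a degree $n\le C|\log\eps|$ such that $\|F-\tilde F\|_{C^1(Q)}\le\eps$. It is Hermitian for real $\xi$. Let $\xi\in Q$ belong to the set of the lemma. The vectors $p_l=Pu_l$ and $p_l'=Pv_l$ have norm at most one and satisfy
\[
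\|\tilde Fp_l\|,\ \|\tilde Fp_l'\|\le3\eps,\qquad(\partial_j\tilde F\,p_l,p_l')=(\partial_jT\,u_l,v_l)+O(M^2\eps).
\]

\emph{A bounded map with a large Jacobian.} Put $\gamma=M^{C'}\eps$ and $G=\gamma(\tilde F-i\gamma)^{-1}$. Then $\|G\|\le1$ on $\R^m$. At the point $\xi$, we have $Gp_l=ip_l+O(\eps/\gamma)$ and $G^*p_l'=-ip_l'+O(\eps/\gamma)$. Since $\gamma\,\partial_jG=-G(\partial_j\tilde F)G$, we obtain
\[
\gamma\,(\partial_jG\,p_l,p_l')=(\partial_jT\,u_l,v_l)+O(M^2\eps+M^{1-C'}).
\]
The entries on the right are $O(M)$. So, for $C'$ large and $\eps$ small as above,
\[
\big|\det\big((\partial_jG\,p_l,p_l')\big)_{j,l}\big|\ge\gamma^{-m}/(2M).
\]
Expand this determinant by multilinearity in a fixed orthonormal basis of the range of $P$. We find a map $g:Q\to[-1,1]^m$, whose components are real or imaginary parts of entries of $G$, with $|\det Dg(\xi)|\ge M^{-C}\gamma^{-m}$. There are at most $(2M^2)^m$ such maps.

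\emph{Counting preimages.} Each component of $g$ is a quotient of real polynomials of degree at most $2Mn$, with the positive denominator $|\det(\tilde F-i\gamma)|^2$. By B\'ezout's theorem, each point has at most $(2Mn)^m$ preimages at which $\det Dg\ne0$. The area formula gives $\int_Q|\det Dg|\le(4Mn)^m$. By Markov's inequality, summed over the maps $g$, the measure of our set in $Q$ is at most $M^C(n\gamma)^m\le M^{C}(\eps|\log\eps|)^m$.\qed

\subsection{Proof of Lemma \ref{LemObs}}

Extend $w$ to the channels by \eqref{Ext}, with $c_\alpha=a(w,\psi_\alpha)$ for $\alpha\in\cJ$ and $c_\alpha=0$ otherwise. Let $D'$ be the waveguide cut at $x=H+2$. The trace theorem gives $\|w\|_{H^1(D')}\le Ck^C\|w\|$. By \eqref{Split},
\[
\int(\nabla w\cdot\nabla\varphi-k^2w\varphi)=F_w(\varphi)
\]
for all $\varphi\in H^1(\Om_{\xi,\tau})$ with bounded support. Let $\tilde w\in H^1(\Om_{\xi,\tau})$ solve $\int(\nabla\tilde w\cdot\nabla\varphi+\tilde w\varphi)=F_w(\varphi)$. Then $\|\tilde w\|_{H^1}\le C\rho(w)$. The difference $z=w-\tilde w$ satisfies the Neumann condition and
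\[
(\Delta+k^2)z=g:=-(1+k^2)\tilde w .
\]

\emph{Away from the corners.} The function $Z=ze^{ks}$ solves $\Delta_{x,y,s}Z=ge^{ks}$ in $D'\times(-2,2)$. Near a smooth point of the wall, even reflection in normal coordinates turns this into a divergence form equation with Lipschitz coefficients independent of $k$. For such equations, smallness propagates \cite[Thm.~5.1]{ARRV}: on a compact subset of a connected open set $U$, the $L^2$ norm of $Z$ is at most
\[
C\big(\|Z\|_{L^2(U_0)}+e_0\big)^\theta\big(\|Z\|_{L^2(U)}+e_0\big)^{1-\theta},
\]
where $U_0\subset U$ is a fixed ball and $e_0$ is the $L^2$ norm of the source. Let $D''$ be $D$ with small fixed neighbourhoods of the corners of the waveguide removed. We apply this inequality along finitely many charts, starting from $O$. The charts and constants are uniform, because $h$ and $\Phi_\tau$ range over compact sets of smooth maps. With Caccioppoli's inequality, we get
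\begin{equation}\label{Interp}
\|z\|_{H^1(D'')}\le e^{Ck}\big(\|z\|_{L^2(O)}+\|g\|_{L^2}\big)^\theta\big(\|z\|_{L^2(D')}+\|g\|_{L^2}\big)^{1-\theta}.
\end{equation}

\emph{Near a corner.} Let $Y$ be the image of the radial vector field of the model sector. It is tangent to both walls and vanishes at the vertex, where $DY=\mathrm{Id}$. Let $\zeta$ be a cut-off function equal to $1$ near the vertex, with $\partial_n\zeta=0$, supported within a small distance $r_0$ of the vertex. Put $z_1=\zeta z$ and $g_1=(\Delta+k^2)z_1$. Rellich's identity reads
\[
\Re\int g_1\,Y\cdot\nabla\overline{z_1}=\int\tfrac12(\operatorname{div}Y)\big(|\nabla z_1|^2-k^2|z_1|^2\big)-\Re\big((DY\,\nabla z_1)\cdot\nabla\overline{z_1}\big).
\]
The walls contribute nothing, since $Y\cdot n=0$ and $\partial_nz_1=0$. To justify the identity at the vertex, remove a disc of radius $\varrho$. The additional term is at most $C\varrho$ times the integral of $|\nabla z_1|^2+k^2|z_1|^2$ over the arc. It tends to zero along a sequence of radii, because $z_1\in H^1$.

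The right-hand side equals $-k^2\|z_1\|^2+O(r_0)(\|\nabla z_1\|^2+k^2\|z_1\|^2)$, in $L^2$ norms. Moreover $\|\nabla z_1\|^2\le k^2\|z_1\|^2+\|g_1\|\|z_1\|$. For small $r_0$ we deduce $\|z_1\|_{H^1}\le C\|g_1\|_{L^2}$. Choose the neighbourhoods removed from $D$ inside $\{\zeta=1\}$. Then
\[
\|z\|_{H^1(D)}\le C\big(\|z\|_{H^1(D'')}+\|g\|_{L^2}\big).
\]

Combining this with \eqref{Interp} and $\rho(w)\le Ck^2\|w\|$, we obtain
\[
\|w\|\le e^{Ck}\big(\|w\|_{L^2(O)}+\rho(w)\big)^\theta\|w\|^{1-\theta},
\]
which proves the lemma.\qed

\end{document}
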